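\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\Sreg}{S^{\infty}_{\min}}
\newcommand{\Svac}{S_{\mathrm{vac}}}

\begin{document}

\title{Classical capacity of phase-covariant non-Gaussian attenuator and amplifier channels to within a universal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bosonic mode that meets a non-Gaussian environment in a beam splitter or two-mode squeezer defines a channel whose classical capacity has so far been located only within intervals that can be arbitrarily wide. We prove that, for every phase-invariant environment, Gaussian-modulated coherent states achieve the capacity up to a universal constant. The constant depends neither on the environment, nor on the transmittance or gain, nor on the input energy, and codewords may be entangled across channel uses. For Fock environments it is less than four bits. We also determine the exact limit of the capacity of a Fock attenuator as the photon number of the environment grows: it is $\frac12\ln(1+2\nu)$ at input photon number $\nu$, whatever the transmittance. Finally, we show that the universal constant cannot be zero and that no finite rotation symmetry can replace phase invariance. Our examples disprove two of the three minimum-output-entropy conjectures of Van Herstraeten, Guha, and Cerf.
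\end{abstract}

\maketitle

\section{Introduction}

Since Shannon's work on noisy channels \cite{Shannon}, Gaussian signals have been used well beyond the Gaussian noise for which they are optimal. Classical information theory justifies this practice: whatever the additive noise, a Gaussian input loses at most half a bit per real dimension \cite{ZE}.

A quantum counterpart of this fact faces two obstacles. The entropy that the noise produces depends on the state that is sent. Moreover, it can be lowered by entangling the inputs of different channel uses \cite{Hastings}, by an unbounded amount for general channels \cite{Wang}. For bosonic Gaussian channels both obstacles have been overcome. K\"onig and Smith first located the capacity of the thermal attenuator to within $1.45$ bits \cite{KS}. Exact results followed for phase-insensitive channels \cite{GGCH} and, recently, for all Gaussian channels \cite{ALG}.

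Much less is known for an attenuator or amplifier $\M$ with a non-Gaussian environment. Van Herstraeten, Guha, and Cerf \cite{VGC} bounded its single-shot capacity $C^{(1)}$ as
\begin{equation}\label{eq:old}
C(\M_G)\le C^{(1)}(\M)\le C(\M_G)+\Delta .
\end{equation}
Here $\M_G$ is the channel whose environment is Gaussian with the same covariance matrix, and $\Delta$ is the difference between the minimum output entropies of $\M_G$ and $\M$. The second of these is unknown, and it is the subject of three conjectures in Ref.~\cite{VGC}. For the regularized capacity $C(\M)$, Huber and K\"onig \cite{HK} had shown that coherent states are optimal up to a gap that is independent of the input energy. As they pointed out, their gap depends on the environment, unlike that of Ref.~\cite{KS}. For an attenuator with $n$ photons in the environment, both their gap and $\Delta$ grow like $\ln n$. The recent proof of the entropy photon-number inequality \cite{EPnI} does not change this, since it gives no positive lower bound on the minimum output entropy when the environment is pure.

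Our main result is that, for every phase-invariant environment,
\begin{equation}\label{eq:main}
C(\M_G)\le R(\M)\le C^{(1)}(\M)\le C(\M)\le R(\M)+c ,
\end{equation}
where $c$ is a universal constant. The quantity $R(\M)$ is the rate of Gaussian-modulated coherent states, a difference of two Shannon entropies that involves no optimization. The lower bounds are those of Ref.~\cite{VGC}, and the last inequality is new. For Fock environments we obtain $c=2.61$ nats, together with the exact limiting capacity of bright Fock attenuators. For general phase-invariant environments we do not evaluate $c$ numerically.

Section~\ref{sec:cl} recalls the classical argument. In Sec.~\ref{sec:q}, we reduce the capacity problem to an output-entropy problem and state our theorems. Section~\ref{sec:moe} solves the latter problem up to a constant and then examines the conjectures of Ref.~\cite{VGC}. We conclude in Sec.~\ref{sec:conc}. Two longer proofs are given in the Appendices.

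\section{Gaussian inputs for classical additive noise}\label{sec:cl}

Consider the channel $X\to X+N$ with input variance at most $E$. Equation~\eqref{eq:old} is modeled on Ihara's bound \cite{Ihara}, in which the noise is replaced by a Gaussian variable. Zamir and Erez \cite{ZE} instead keep the noise and replace only the input. If $X_G$ is an independent Gaussian variable of variance $E$, the differential entropies satisfy
\begin{equation}\label{eq:ZE}
h(X+N)\le h(X+X_G+N)=h(X_G+N)+I(X:X+X_G+N)\le h(X_G+N)+\tfrac12\ln2 .
\end{equation}
The last step uses $I(X:X+X_G+N)\le I(X:X+X_G)$. Subtracting $h(N)$ shows that $X_G$ achieves the capacity to within half a bit.

Equation~\eqref{eq:ZE} has a simple quantum version. The difficulty lies in the subtracted term, which is no longer the same for all inputs.

\section{Capacity of quantum attenuator or amplifier channels}\label{sec:q}

Fix a real $\eta\ne0,1$ and set
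\begin{equation}
A=|\eta|,\qquad B=|1-\eta|,\qquad\text{so that}\qquad 1\le A+B\le 1+2B .
\end{equation}
Let $\hat a$ and $\hat e$ be the input and environment modes. The output mode is $\sqrt A\,\hat a+\sqrt B\,\hat e$ for an attenuator ($0<\eta<1$), $\sqrt A\,\hat a+\sqrt B\,\hat e^\dagger$ for an amplifier ($\eta>1$), and $\sqrt A\,\hat a^\dagger+\sqrt B\,\hat e$ for a phase-conjugating amplifier ($\eta<0$). We write $\M=\M_{\hat\sigma}$ for the channel with environment state $\hat\sigma$, which is always assumed to have finite mean photon number. A state is \emph{phase-invariant} if it is diagonal in the Fock basis. For any environment, a displacement $\hat D_\alpha$ of the input results in a displacement of modulus $\sqrt A|\alpha|$ of the output.

Entropies are in nats. The thermal state with $\nu$ photons is $\hat\tau_\nu$, and its entropy is $g(\nu)=(\nu+1)\ln(\nu+1)-\nu\ln\nu$. We write $x\lesssim y$ if $x$ is at most $y$ times a universal constant.

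Let $\chi_k$ be the supremum of the Holevo information of $\M^{\otimes k}$ over ensembles with at most $k\nu$ photons on average, where $\nu>0$. The classical capacity is $C(\M)=\lim_k\chi_k/k$ \cite{HSW}, and $C^{(1)}(\M)=\chi_1$. We define
\begin{equation}
\Svac=S(\M[\proj0]),\qquad \Sreg=\inf_{k,\hat\rho}\frac1k S(\M^{\otimes k}[\hat\rho]),\qquad \Gamma=\Svac-\Sreg\ge0 ,
\end{equation}
where $\hat\rho$ ranges over all $k$-mode states of finite energy.

\subsection{Lower and upper bounds on $C(\M)$}

Gaussian-distributed coherent states achieve the rate
\begin{equation}
R(\M)=S(\M[\hat\tau_\nu])-\Svac .
\end{equation}
When the covariance matrix of $\hat\sigma$ is proportional to the identity, $R(\M)\ge C(\M_G)$ \cite{VGC}. Adapting Eq.~\eqref{eq:ZE} gives a converse.

\begin{lem}\label{lem:ZE}
For every environment and every $\nu$, we have $C(\M)\le R(\M)+\Gamma+\ln4$.
\end{lem}

\begin{proof}
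Let $\mathcal G_t$ be the Gaussian random displacement that adds $t$ photons. Let $\hat\rho$ be a one-mode state with at most $\nu$ photons on average and Husimi density $Q$. Since $\mathcal G_1[\hat\rho]=\int Q(\alpha)\proj\alpha\,d^2\alpha$, we have
\begin{equation}
\mathcal G_{\nu+1}[\hat\rho]=\int Q(\alpha)\,\hat D_\alpha\hat\tau_\nu\hat D_\alpha^\dagger\,d^2\alpha .
\end{equation}
This ensemble has Holevo information at most $g(2\nu+1)-g(\nu)$. That function has derivative $\ln[4\nu(\nu+1)/(2\nu+1)^2]<0$, so it is at most $g(1)=\ln4$. Concavity, displacement covariance, and data processing now give
\begin{equation}
S(\M[\hat\rho])\le S(\M\circ\mathcal G_{\nu+1}[\hat\rho])\le S(\M[\hat\tau_\nu])+\ln4 .
\end{equation}
By subadditivity and concavity, the average output of any admissible $k$-mode ensemble has entropy at most $k$ times the right-hand side. The average entropy of the individual outputs is at least $k\Sreg$.
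\end{proof}

The term $\Gamma$ cannot simply be dropped. Take a state $\hat\psi$ with mean photon number $\bar n<\infty$ and modulate it by Gaussian displacements of variance $\nu-\bar n$. The average output is $\mathcal G_{A(\nu-\bar n)}\circ\M[\hat\psi]$, whose entropy is at least $g(A\nu-A\bar n)$ \cite{GGCH}. Since $\M[\hat\tau_\nu]$ has $A\nu+O(1)$ photons,
\begin{equation}\label{eq:high}
\liminf_{\nu\to\infty}\big[C^{(1)}(\M)-R(\M)\big]\ge\Svac-S(\M[\hat\psi]).
\end{equation}

\subsection{Main results}

\begin{thm}[Universal gap]\label{thm:gap}
There is a universal constant $c_0$ such that $\Gamma\le c_0$ for every $\eta$ and every phase-invariant environment. Hence Eq.~\eqref{eq:main} holds for all $\nu$, with $c=c_0+\ln4$. If the environment is a Fock state, then $\Gamma<1.223$ and $C(\M)<R(\M)+2.61$.
\end{thm}

In particular, entangled codewords can increase the capacity of these channels by at most a universal constant.

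\begin{thm}[Bright Fock attenuator]\label{thm:limit}
For fixed $0<\eta<1$ and $\nu>0$,
\begin{equation}
\lim_{n\to\infty}C(\M_{\proj n})=\lim_{n\to\infty}R(\M_{\proj n})=\tfrac12\ln(1+2\nu).
\end{equation}
\end{thm}

In the same limit, the lower bound in Eq.~\eqref{eq:old} tends to zero and the upper bound tends to infinity. Theorem~\ref{thm:limit} is proved in Appendix~\ref{app:limit}, by showing that the environment acts as a local oscillator with a random phase. We now turn to Theorem~\ref{thm:gap}.

\section{Minimum output entropy}\label{sec:moe}

\subsection{Preliminaries: output purity for many channel uses}

The Laguerre functions $\ell_n(x)=e^{-x/2}L_n(x)$ form an orthonormal basis of $L^2(0,\infty)$. They satisfy $\bra n\hat D_\xi\ket n=\ell_n(|\xi|^2)$, so $|\ell_n|\le1$. For a positive trace-class operator $\hat\omega=\sum_n\omega_n\proj n$, not necessarily normalized, define $\M_{\hat\omega}$ by linearity and set
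\begin{equation}\label{eq:K}
f_{\hat\omega}=\sum_n\omega_n\ell_n,\qquad K_{\hat\omega}(m)=\int_0^\infty f_{\hat\omega}(Bx)^2\,\ell_m(2Ax)\,dx,\qquad \kappa(\hat\omega)=\sup_{m\ge0}|K_{\hat\omega}(m)| .
\end{equation}

We compute output purities from two copies of the input, as was done for Gaussian channels in Ref.~\cite{GL}. Let $\chi_{\hat\rho}(\xi)=\Tr[\hat\rho\hat D_\xi]$ be the characteristic function of a $k$-mode state. The output $\hat Y=(\bigotimes_i\M_{\hat\omega_i})[\hat\rho]$ has characteristic function $\chi_{\hat\rho}(\sqrt A\xi)\prod_if_{\hat\omega_i}(B|\xi_i|^2)$. For $\eta<0$, $\xi$ is replaced by $-\bar\xi$, which does not affect the integrals below. Moreover, $|\chi_{\hat\rho}(\xi)|^2=\chi_{\hat\rho_-}(\sqrt2\xi)$, where $\hat\rho_-$ is the state of the modes $(\hat a_i-\hat a_i')/\sqrt2$ in $\hat\rho\otimes\hat\rho$. Plancherel's formula and integration over the phases of the $\xi_i$ give
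\begin{equation}\label{eq:purity}
\Tr\hat Y^2=\sum_{m_1,\dots,m_k}\bra{\mathbf m}\hat\rho_-\ket{\mathbf m}\prod_{i=1}^kK_{\hat\omega_i}(m_i)\le\prod_{i=1}^k\kappa(\hat\omega_i).
\end{equation}

If $\hat\omega$ is a state, then $f_{\hat\omega_-}(x)=f_{\hat\omega}(x/2)^2$. The mean parity of a state is $\int\chi(\xi)\,d^2\xi/2\pi$, and therefore
\begin{equation}\label{eq:parity}
K_{\hat\omega}(m)=\Tr\big[(-1)^{\hat a^\dagger\hat a}\M_{\hat\omega_-}[\proj m]\big],\qquad\text{so that}\qquad\kappa(\hat\omega)\le1 .
\end{equation}

Purity alone bounds the entropy poorly when the spectrum is far from flat. The next lemma allows us to flatten the environment first. We write $D(\hat\sigma\|\hat\omega)=\Tr[\hat\sigma(\ln\hat\sigma-\ln\hat\omega)]$, also for unnormalized $\hat\omega$.

\begin{lem}[Change of environment]\label{lem:tilt}
Let $\hat\sigma=\sum_t\lambda_t\hat\sigma_t$ be a finite mixture of phase-invariant states. Let $\hat\omega_t$ be positive Fock-diagonal trace-class operators with $D(\hat\sigma_t\|\hat\omega_t)<\infty$. Then
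\begin{equation}
\Sreg\ge-\sum_t\lambda_t\big[\ln\kappa(\hat\omega_t)+2D(\hat\sigma_t\|\hat\omega_t)\big].
\end{equation}
\end{lem}

\begin{proof}
Fix $\hat\rho$ and a string $t_1,\dots,t_k$. Let $\hat X$ and $\hat Y$ be the outputs for the environments $\bigotimes_i\hat\sigma_{t_i}$ and $\bigotimes_i\hat\omega_{t_i}$. For fixed $\hat\rho$, the map from the environment to the output is a channel, so $D(\hat X\|\hat Y)\le\sum_iD(\hat\sigma_{t_i}\|\hat\omega_{t_i})$. Since $S(\hat X)$ is finite,
\begin{equation}
0\le D\big(\hat X\,\big\|\,\hat Y^2/\Tr\hat Y^2\big)=S(\hat X)+2D(\hat X\|\hat Y)+\ln\Tr\hat Y^2 .
\end{equation}
Apply Eq.~\eqref{eq:purity}, average over strings with weights $\prod_i\lambda_{t_i}$, and use the concavity of $S$.
\end{proof}

We also need an upper bound on $\Svac$. With vacuum at the input and $\ket n$ in the environment, the output is Fock-diagonal. Its photon number $q$ is binomial for an attenuator and negative binomial, up to a shift, otherwise. In all three cases,
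\begin{equation}\label{eq:moments}
\mathbb E[q|n]=Bn+q_0,\qquad \mathrm{Var}(q|n)\le AB(n+1),
\end{equation}
with $q_0$ independent of $n$. We will combine this with the standard bound for integer variables,
\begin{equation}\label{eq:var}
H(q)\le\tfrac12\ln\big[2\pi e\,(\mathrm{Var}\,q+\tfrac1{12})\big].
\end{equation}

\subsection{Fock environment}

Let $\hat\sigma=\proj n$ and $F_n(z)=\int_0^\infty e^{-zx}\ell_n(x)^2dx$. With $\alpha_j=4^{-j}\binom{2j}j$, the identity $\ell_n(x)^2=\sum_j\alpha_j\alpha_{n-j}\ell_{2j}(2x)$ \cite[8.976]{GR} gives
\begin{equation}
F_n(z)=\frac1{1+z}\sum_{j=0}^n\alpha_j\alpha_{n-j}\Big(\frac{z-1}{z+1}\Big)^{2j}.
\end{equation}
For $z=it$, we have $(z-1)/(z+1)=e^{i\vartheta}$ with $|\sin\vartheta|=2|t|/(1+t^2)$. The sum is then $e^{in\vartheta}$ times the Legendre polynomial $\mathsf P_n(\cos\vartheta)$. The sharpened Bernstein inequality $|\sin\vartheta|\,\mathsf P_n(\cos\vartheta)^2\le2/[\pi(n+\frac12)]$ \cite{Lorch} yields
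\begin{equation}\label{eq:Bern}
|F_n(it)|\le\big[\pi(n+\tfrac12)|t|\big]^{-1/2}.
\end{equation}

By the generating function of the Laguerre polynomials,
\begin{equation}
\sum_mK_{\proj n}(m)\,u^m=\frac1{B(1-u)}\,F_n\Big(\frac AB\,\frac{1+u}{1-u}\Big).
\end{equation}
This rational function has no pole in the closed unit disk. At $u=e^{i\theta}$, Eq.~\eqref{eq:Bern} bounds its modulus by $(W|\sin\theta|)^{-1/2}$, where $W=\pi AB(2n+1)$. Cauchy's formula gives
\begin{equation}\label{eq:kappaFock}
\kappa(\proj n)\le\frac{\gamma}{\sqrt W},\qquad\gamma=\int_0^{2\pi}\frac{d\theta}{2\pi\sqrt{|\sin\theta|}}=\frac{\mathrm{Beta}(\frac14,\frac12)}{\pi}<1.67 .
\end{equation}

Lemma~\ref{lem:tilt} with $\hat\omega=\hat\sigma$ shows that $\Sreg\ge\frac12\ln\max(1,W/\gamma^2)$. For $n\ge1$, Eqs.~\eqref{eq:moments} and \eqref{eq:var} give $\Svac\le\frac12\ln[e(\frac43W+\frac\pi6)]$. The difference between these bounds is largest at $W=\gamma^2$, so
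\begin{equation}
\Gamma\le\tfrac12\ln\big[e(\tfrac43\gamma^2+\tfrac\pi6)\big]<1.223 .
\end{equation}
For $n=0$ the channel is Gaussian and $\Gamma=0$ \cite{GGCH}. With Lemma~\ref{lem:ZE}, this proves the last statement of Theorem~\ref{thm:gap}.

Conjecture~1 of Ref.~\cite{VGC} asserts that coherent states minimize the output entropy of every Fock attenuator. We have just proved it up to $1.223$ nats per mode, for any number of modes. Its first nontrivial case holds exactly.

\begin{prop}
Coherent states minimize the one-mode output entropy of the attenuator with environment $\ket1$, for every $0<\eta<1$.
\end{prop}

\begin{proof}
By concavity we may take a pure input. Two copies of it form a symmetric vector, so only even $m$ occur in Eq.~\eqref{eq:purity}. Here $\hat\sigma_-=\frac12(\proj0+\proj2)$, and the vacuum component contributes the parity $(1-2\eta)^m$ to Eq.~\eqref{eq:parity}. For even $m\ge2$ it follows that
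\begin{equation}
K_{\hat\sigma}(m)\le\tfrac12\big[(1-2\eta)^2+1\big]=\eta^2+(1-\eta)^2=K_{\hat\sigma}(0).
\end{equation}
Among distributions with $\sum_ip_i^2\le P$, where $P\ge\frac12$, the entropy is minimized by the two-point distribution that saturates the constraint \cite{HT}. Here that distribution is $(\eta,1-\eta)$, the spectrum of $\M[\proj0]$.
\end{proof}

\subsection{Arbitrary phase-invariant environment}

Averaging the Fock bound over $n$ is not enough, because it discards the entropy due to the randomness of $n$, which is unbounded. We therefore group photon numbers into cells that a vacuum input can just resolve:
\begin{equation}
s=\frac B{2A},\qquad I_j=\{n\ge0:\ j\le\sqrt{sn}<j+1\},\qquad j=0,1,2,\dots
\end{equation}
The key estimate says that distinct cells contribute almost orthogonally to the output, whatever the input. It is proved in Appendix~\ref{app:sieve}.

\begin{lem}[Almost orthogonality]\label{lem:sieve}
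Let $\hat\omega$ be a positive Fock-diagonal trace-class operator and $\Omega_j=\sum_{n\in I_j}\omega_n$. Then
\begin{equation}
\kappa(\hat\omega)\lesssim\sum_{j\ge0}\frac{\Omega_j^2}{B+Aj}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $P_j$ be the weight of $I_j$ in $\hat\sigma$. Cells of zero weight are omitted from all sums. Define
\begin{equation}
v_j=B+A(j+1)\ge1,\qquad T=\sum_jP_j\ln\frac{v_j}{P_j}.
\end{equation}
The sum is finite because $\hat\sigma$ has finite energy. We compare both $\Svac$ and $\Sreg$ with $T$. Throughout, $O(1)$ denotes a universal constant.

The cell $I_j$ lies in an interval of length $(2j+1)/s$. By Eq.~\eqref{eq:moments} and the law of total variance,
\begin{equation}
\mathrm{Var}(q\,|\,n\in I_j)\le2A^2(j+1)^2+AB+A^2(2j+1)^2\le6v_j^2 .
\end{equation}
Equation~\eqref{eq:var} then gives
\begin{equation}\label{eq:up}
\Svac=H(q)\le H(j)+H(q|j)\le T+O(1).
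\end{equation}

For the lower bound, write $\hat\sigma=P_0\hat\sigma_0+(1-P_0)\hat\sigma_1$, where the state $\hat\sigma_0$ is supported on $I_0$ and the state $\hat\sigma_1$ on the other cells. Choose $\hat\omega_0=\hat\sigma_0$. Equation~\eqref{eq:parity} and Lemma~\ref{lem:sieve} give $\kappa(\hat\omega_0)\lesssim\min(1,1/B)\lesssim1/v_0$, because $v_0\le1+2B$.

The state $\hat\sigma_1$ has cell weights $P_j'=P_j/(1-P_0)$ for $j\ge1$. Given $L\ge1$, obtain $\hat\omega_1$ from $\hat\sigma_1$ by multiplying its entries in $I_j$ by $\min\big(L,\sqrt{v_j/P_j'}\big)$. This operator is trace class, and $\Omega_j^2\le P_j'v_j$. Since $v_j\le2(B+Aj)$ for $j\ge1$, Lemma~\ref{lem:sieve} gives $\kappa(\hat\omega_1)\lesssim1$ uniformly in $L$. By monotone convergence,
\begin{equation}
\lim_{L\to\infty}\big[-2D(\hat\sigma_1\|\hat\omega_1)\big]=\sum_{j\ge1}P_j'\ln\frac{v_j}{P_j'} .
\end{equation}
Lemma~\ref{lem:tilt} now yields
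\begin{equation}\label{eq:low}
\Sreg\ge P_0\ln v_0+\sum_{j\ge1}P_j\ln\frac{v_j}{P_j'}-O(1)=T-h_2(P_0)-O(1),
\end{equation}
where $h_2\le\ln2$ is the binary entropy. Equations~\eqref{eq:up} and \eqref{eq:low} bound $\Gamma$ by a universal constant, and Lemma~\ref{lem:ZE} completes the proof.
\end{proof}

The theorem extends to classical noise. Let $\mathcal N$ apply a random displacement $\beta$ of finite variance, and let $\mathcal L_\eta$ be the pure-loss channel. Then
\begin{equation}\label{eq:noise}
\mathcal N\circ\mathcal L_\eta=\M_{\hat\sigma}\qquad\text{for}\qquad\hat\sigma=\mathbb E\,\proj{\beta/\sqrt{1-\eta}} .
\end{equation}
The entropy is continuous on sets of bounded energy. For any fixed finite-energy input, the output entropy of $(\mathcal N\circ\mathcal L_\eta)^{\otimes k}$ therefore tends to that of $\mathcal N^{\otimes k}$ as $\eta\to1$. Lemma~\ref{lem:ZE} uses only displacement covariance, so $C(\mathcal N)\le R(\mathcal N)+c$ whenever the law of $\beta$ is rotation-invariant.

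\subsection{Failure of exact optimality and of symmetry}

Conjecture~2 of Ref.~\cite{VGC} asserts that coherent states exactly minimize the output entropy of every attenuator with a phase-invariant environment. Conjecture~3 asserts that the zero-mean minimizer has the rotation and reflection symmetries of the environment. Both are false.

It was noticed in Ref.~\cite{VGC} that the inputs $\ket0$ and $\ket1$ tie when $\eta=\frac12$ and the environment is $\ket1$. This tie can be broken in favor of $\ket1$. Take $\eta=\frac12$ and $\hat\sigma=\frac45\proj1+\frac15\proj5$. The component $\ket5$ produces the photon distributions $(1,5,10,10,5,1)/32$ for the input $\ket0$ and $(3,8,5,0,5,8,3)/32$ for the input $\ket1$. Hence
\begin{equation}
\M[\proj0]=\tfrac1{160}\,\mathrm{diag}(65,69,10,10,5,1),\qquad \M[\proj1]=\tfrac1{160}\,\mathrm{diag}(67,8,69,0,5,8,3),
\end{equation}
and
\begin{equation}
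160\big[\Svac-S(\M[\proj1])\big]=67\ln67+16\ln8+3\ln3-65\ln65-20\ln10>0.89 .
\end{equation}
This disproves Conjecture~2. By Eq.~\eqref{eq:high}, it also shows that Eq.~\eqref{eq:main} fails with $c=0$. The next example disproves Conjecture~3, even if that conjecture is read as asking for only one symmetric minimizer.

\begin{prop}[Symmetry breaking]
There is an attenuator with a phase-invariant environment for which a cat state has strictly lower output entropy than every phase-invariant input.
\end{prop}

\begin{proof}
Let $\mathcal R$ apply the displacement $re^{i\theta}$ with $\theta$ uniform, and let $\mathcal N=(1-\epsilon)\,\mathrm{id}+\epsilon\mathcal R$ with $\epsilon\le\frac12$. For a pure state, define
\begin{equation}
\mathcal F(\psi)=\bra\psi\mathcal R[\hat\psi]\ket\psi=\int_0^{2\pi}\frac{d\theta}{2\pi}\,|\bra\psi\hat D_{re^{i\theta}}\ket\psi|^2 .
\end{equation}
Equation~\eqref{eq:AW} below implies $|\ell_m(y)|\lesssim y^{-1/3}$ for $y\ge1$. Thus $\mathcal F_*=\sup_m\mathcal F(\ket m)\lesssim r^{-4/3}$ for $r\ge1$.

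Let $\ket\psi$ be the normalized sum of the coherent states $\ket{r/2}$ and $\ket{-r/2}$. For $|\theta|\le1/r$, the overlap $\bra{r/2}\hat D_{re^{i\theta}}\ket{-r/2}$ has modulus at least $e^{-1/2}$, while the other three overlaps are exponentially small in $r^2$. Hence $\mathcal F(\psi)\gtrsim1/r$ for large $r$. Fix $r$ so that $\mathcal F(\psi)>\mathcal F_*$.

The state $\mathcal N[\proj m]$ is Fock-diagonal with weight $\epsilon[1-\mathcal F(\ket m)]$ outside $\ket m$. Its entropy is therefore at least $h_2(\epsilon[1-\mathcal F_*])$. By concavity, the same bound holds for every phase-invariant input of $\mathcal N\circ\mathcal L_\eta$, for all $\eta$. On the other hand, pinching with $\{\hat\psi,1-\hat\psi\}$ gives
\begin{equation}
S(\mathcal N[\hat\psi])\le h_2\big(\epsilon[1-\mathcal F(\psi)]\big)+\epsilon\,S(\hat\rho_\perp).
\end{equation}
Here $\hat\rho_\perp\propto(1-\hat\psi)\mathcal R[\hat\psi](1-\hat\psi)$ has finite energy and does not depend on $\epsilon$. Since $h_2(\epsilon t)=t\epsilon\ln(1/\epsilon)+O(\epsilon)$, the cat state beats the previous bound for small $\epsilon$. It still does so for the attenuator \eqref{eq:noise} when $\eta$ is close enough to $1$.
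\end{proof}

\subsection{Environment with a finite rotation symmetry}

Theorem~\ref{thm:gap} needs the full rotation group. The following construction borrows the idea of grid states \cite{GKP}.

\begin{prop}\label{prop:psk}
Let $N\ge3$ and $\epsilon>0$. There is an attenuator, whose environment is a uniform mixture of coherent states on the vertices of a centered regular $N$-gon, such that $C^{(1)}(\M)\ge R(\M)+\ln N-\epsilon$ for all large $\nu$.
\end{prop}

\begin{proof}
Let $\mathcal N$ apply the displacement $\lambda\zeta$, where $\zeta$ is a uniformly random $N$th root of unity. These roots generate an additive group isomorphic to some $\mathbb Z^d$. Given $0<\delta<1$, a large box $V$ in this group satisfies $|V\cap(V+\zeta)|\ge(1-\delta)|V|$ for all $\zeta$. Let $\ket\psi\propto\sum_{v\in V}\ket{\lambda v}$, and recall that
\begin{equation}
\hat D_{\lambda\zeta}\ket{\lambda v}=e^{i\lambda^2\mathrm{Im}(\zeta\bar v)}\ket{\lambda(v+\zeta)} .
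\end{equation}
By Dirichlet's simultaneous approximation theorem, these finitely many phase factors all tend to $1$ along some sequence $\lambda\to\infty$. Distinct coherent states become orthogonal in this limit, so
\begin{equation}
\bra\psi\hat D_{\lambda\zeta}\ket\psi\to\frac{|V\cap(V+\zeta)|}{|V|}\ge1-\delta,\qquad S(\mathcal N[\proj0])\to\ln N .
\end{equation}
The state $\mathcal N[\hat\psi]$ has rank at most $N$ and an eigenvalue at least $(1-\delta)^2-o(1)$. Its entropy is therefore arbitrarily small for suitable $\delta$ and $\lambda$. Take $\eta$ close to $1$ in Eq.~\eqref{eq:noise} and apply Eq.~\eqref{eq:high}.
\end{proof}

Since $N$ can be any multiple of a given integer, no finite rotation symmetry guarantees a bounded gap.

\section{Conclusions}\label{sec:conc}

We have determined the regularized classical capacity of every attenuator or amplifier with a phase-invariant environment up to a universal constant, at all input energies. A sender who knows only that the environment has no preferred phase can use Gaussian-modulated coherent states and lose a bounded number of bits per mode. For Fock attenuators at fixed input energy, this loss vanishes as the environment becomes bright.

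The proof bounds the output entropy without identifying a minimizer. This matters because, as our examples show, minimizers need be neither coherent nor symmetric. If the phase of the environment takes only finitely many values, nonclassical inputs can outperform the coherent-state rate by an arbitrary amount.

The optimal value of $c$ remains open. So do the exact form of Conjecture~1 of Ref.~\cite{VGC} for $n\ge2$ and the exact additivity of the Holevo information of these channels.

\appendix

\section{Almost orthogonality of the cells}\label{app:sieve}

We prove Lemma~\ref{lem:sieve}. Write $f=f_{\hat\omega}=\sum_jf_j$ with $f_j=\sum_{n\in I_j}\omega_n\ell_n$. Rescaling Eq.~\eqref{eq:K} gives
\begin{equation}\label{eq:Kscaled}
|K_{\hat\omega}(m)|\le\frac1B\int_0^\infty f(x)^2\,|\ell_m(x/s)|\,dx .
\end{equation}
We bound $|\ell_m|$ by a sum of Lorentzians
\begin{equation}
\Lambda_{b,d}(y)=\frac{d^2}{d^2+(y-b)^2},
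\end{equation}
and then treat each Lorentzian separately. Call $\Lambda_{b,d}$ \emph{admissible} if $b\ge0$ and $d\ge\max(1,\sqrt b)$.

\subsection*{A majorant for Laguerre functions}

Let $\mu=4m+2$. The classical uniform estimates for Laguerre functions \cite{AW} state that, for a universal $c_1>0$,
\begin{equation}\label{eq:AW}
|\ell_m(y)|\lesssim\begin{cases}
\min\{1,(\mu y)^{-1/4}\}, & 0\le y\le\mu/2,\\
\mu^{-1/4}(\mu^{1/3}+|y-\mu|)^{-1/4}, & \mu/2\le y\le3\mu/2,\\
e^{-c_1y}, & y\ge3\mu/2 .
\end{cases}
\end{equation}
With $d$ running over powers of two, it follows that
\begin{equation}
|\ell_m|\lesssim\Lambda_{0,1}+\sum_{1\le d\le\mu}(\mu d)^{-1/4}\Lambda_{0,d}+\mu^{-1/3}\Lambda_{\mu,\sqrt\mu}+\sum_{\sqrt\mu\le d\le\mu}(\mu d)^{-1/4}\Lambda_{\mu,d}.
\end{equation}
Indeed, the first term covers $y\le1$ and $y\ge3\mu/2$. For $1\le y\le\mu/2$, use the term of the first sum with $y\le d<2y$. In the remaining range, use the third term if $|y-\mu|\le\sqrt\mu$. Otherwise use the term of the last sum with $|y-\mu|\le d<2|y-\mu|$.

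All these Lorentzians are admissible, and $\sum_{d\le\mu}(d/\mu)^{1/4}\lesssim1$. We have thus found a finite admissible family with
\begin{equation}\label{eq:maj}
|\ell_m|\le\sum_ra_r\Lambda_{b_r,d_r},\qquad a_r\ge0,\qquad\sum_ra_r\sqrt{d_r}\lesssim1 .
\end{equation}

\subsection*{Separation of the cells}

We claim that every admissible Lorentzian satisfies
\begin{equation}\label{eq:sep}
\int_0^\infty f(x)^2\Lambda_{b,d}(x/s)\,dx\lesssim\sum_j\int_0^\infty f_j(x)^2\Lambda_{b,d}(x/s)\,dx .
\end{equation}
This is an inequality of large-sieve type. We prove it by duality and a commutator estimate, in the manner of the IMS localization method \cite{IMS}.

Put $z=s(b+id)$, so that $\Lambda_{b,d}(x/s)=s^2d^2/|x-z|^2$. Admissibility gives
\begin{equation}\label{eq:adm}
s^2+sx\le s^2+s^2b+s|x-sb|\le3|x-z|^2 .
\end{equation}
Fix a smooth function $\varphi:\mathbb R\to[0,1]$ that equals $1$ on $[0,1]$ and vanishes outside $[-\frac12,\frac32]$. Define the $\ell^2$-valued function $\Phi(u)=(\varphi(\sqrt u-j))_{j\ge0}$. It is constant for $0\le u\le\frac14$, and locally at most three of its components are nonzero. Hence
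\begin{equation}
\|\Phi(u)\|\lesssim1,\qquad\|\Phi'(u)\|\lesssim\min(1,u^{-1/2}),\qquad\|\Phi''(u)\|\lesssim1/u .
\end{equation}
Set $\Phi_n=\Phi(sn)$ and $\delta_n=\Phi_{n+1}-\Phi_n$. Integrating the derivative bounds gives
\begin{equation}\label{eq:diff}
\|\delta_n\|\lesssim\min\Big(s,\sqrt{\frac s{n+1}}\Big),\qquad n\|\delta_n-\delta_{n-1}\|\lesssim s\int_{-1}^1\frac{n(1-|t|)}{n+t}\,dt\le2s\quad(n\ge1).
\end{equation}

Let $G=\sum_nG_n\ell_n$ be a finite sum, and define $G^{(j)}=\sum_n\varphi(\sqrt{sn}-j)G_n\ell_n$. In the Laguerre basis, multiplication by $x$ acts as
\begin{equation}
(xG)_n=(2n+1)G_n-(n+1)G_{n+1}-nG_{n-1},\qquad\int_0^\infty x|G|^2dx=\sum_n(n+1)|G_{n+1}-G_n|^2 .
\end{equation}
The $n$th coefficient of $xG^{(j)}-(xG)^{(j)}$, regarded as a vector indexed by $j$, is therefore
\begin{equation}
-\big[\delta_n+n(\delta_n-\delta_{n-1})\big]G_n-(n+1)\delta_n(G_{n+1}-G_n)-n\delta_{n-1}(G_n-G_{n-1}).
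\end{equation}
By Eq.~\eqref{eq:diff}, the squared norms of these vectors sum to at most a constant times $\int(s^2+sx)|G|^2dx$. Together with Eq.~\eqref{eq:adm} and $\|\Phi\|\lesssim1$, this gives
\begin{equation}\label{eq:IMS}
\sum_j\|(x-z)G^{(j)}\|_2^2\lesssim\|(x-z)G\|_2^2 .
\end{equation}

The $j$th cutoff equals $1$ on $I_j$, so $\langle G,f\rangle=\sum_j\langle G^{(j)},f_j\rangle$. By the Cauchy--Schwarz inequality and Eq.~\eqref{eq:IMS},
\begin{equation}
|\langle G,f\rangle|^2\lesssim\|(x-z)G\|_2^2\,\sum_j\int_0^\infty\frac{f_j^2}{|x-z|^2}\,dx .
\end{equation}
The functions $(x-z)G$ are dense in $L^2(0,\infty)$, because polynomials are dense in $L^2(|x-z|^2e^{-x}dx)$. Taking the supremum over $G$ proves Eq.~\eqref{eq:sep}.

\subsection*{Contribution of one cell}

We have $\Lambda_{b,d}(x/s)=sd\int_0^\infty e^{-sdt}\cos[t(x-sb)]\,dt$. Equation~\eqref{eq:Bern} and $\Lambda_{b,d}\le1$ then give, for $n\in I_j$,
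\begin{equation}
\int_0^\infty\ell_n(x)^2\Lambda_{b,d}(x/s)\,dx\le\min\Big(1,\sqrt{\frac{sd}{n+1/2}}\Big)\le\sqrt d\,\min\Big(1,\frac sj\Big)\le\frac{2B\sqrt d}{B+Aj},
\end{equation}
where $s/0=\infty$. Since $f_j^2\le\Omega_j\sum_{n\in I_j}\omega_n\ell_n^2$ pointwise, the $j$th term on the right of Eq.~\eqref{eq:sep} is at most $2B\sqrt d\,\Omega_j^2/(B+Aj)$. Summing over the family \eqref{eq:maj} in Eq.~\eqref{eq:Kscaled} proves Lemma~\ref{lem:sieve}.\hfill$\square$

\section{Capacity of the bright Fock attenuator}\label{app:limit}

We prove Theorem~\ref{thm:limit}. Write $\M_n=\M_{\proj n}$, $w=\sqrt{2ABn}$, and $q(x)=\lfloor Bn+wx\rfloor$. The beam splitter maps $\ket{j,n}$ to $\sum_qu_j(q)\ket{q,n+j-q}$. The amplitude $u_j(q)$ is the square root of the binomial weight $\binom{n+j}qB^qA^{n+j-q}$ times the orthonormal Krawtchouk polynomial of degree $j$ for that weight, with positive leading coefficient.

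Fix $j$. By the de Moivre--Laplace theorem and the convergence of the rescaled binomial moments, $\sqrt w\,u_j(q(x))$ converges pointwise to the Hermite function $\phi_j(x)$. Both functions have unit norm, so
\begin{equation}\label{eq:Herm}
\sqrt w\,u_j(q(\cdot))\to\phi_j\quad\text{in }L^2(\mathbb R).
\end{equation}

\subsection*{Lower bound}

The state $\M_n[\hat\tau_\nu]$ is Fock-diagonal. Its entropy is $\ln w+h(p_n)$, where $p_n$ is the density
\begin{equation}
p_n(x)=w\sum_j\bra j\hat\tau_\nu\ket j\,u_j(q(x))^2 .
\end{equation}
By Eq.~\eqref{eq:Herm}, $p_n$ converges in $L^1$ to the quadrature density $p$ of $\hat\tau_\nu$, a Gaussian of variance $\nu+\frac12$. By Eqs.~\eqref{eq:purity} and \eqref{eq:kappaFock}, $\int p_n^2\le w\kappa(\proj n)\lesssim1$, so the convergence also holds in $L^{3/2}$. The integral of the positive part of $p_n\ln p_n$ therefore converges, and Fatou's lemma applies to the negative part. Hence
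\begin{equation}
\liminf_nh(p_n)\ge h(p)=\tfrac12\ln[\pi e(1+2\nu)] .
\end{equation}
Equation~\eqref{eq:var} gives $\Svac\le\ln w+\frac12\ln(\pi e)+o(1)$. Thus $\liminf_nR(\M_n)\ge\frac12\ln(1+2\nu)$.

\subsection*{Upper bound}

Embed the output space in $\ell^2(\mathbb Z)$ and let $L=\lceil n^{1/4}\rceil$. Define a measure-and-prepare channel $\mathcal E_n$ as follows. It performs homodyne detection at a uniformly random phase, obtaining $(\theta,x)$ with density $\frac1{2\pi}\sum_{j,j'}\rho_{jj'}\phi_j(x)\phi_{j'}(x)e^{-i(j-j')\theta}$. It then prepares $L^{-1/2}\sum_{l=0}^{L-1}e^{il\theta}\ket{q(x)+l}$. With $d=j-j'$,
\begin{align}
\M_n[\ket j\bra{j'}]&=\sum_qu_j(q)u_{j'}(q-d)\,\ket q\bra{q-d},\\
\mathcal E_n[\ket j\bra{j'}]&=\sum_q\bigg(\frac1L\sum_{l:\ 0\le l,\,l-d<L}\ \int_{q(x)=q-l}\phi_j\phi_{j'}\,dx\bigg)\ket q\bra{q-d}.
\end{align}
Evaluate each coefficient sequence at $q(x)$ and multiply it by $w$. Both resulting functions tend to $\phi_j\phi_{j'}$ in $L^1$. For the first this follows from Eq.~\eqref{eq:Herm}. For the second it follows from $L\to\infty$, $L/w\to0$, and the continuity of translations in $L^1$.

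The trace norm of a matrix supported on one diagonal is the $\ell^1$ norm of that diagonal. Hence $\|(\M_n-\mathcal E_n)[\ket j\bra{j'}]\|_1\to0$ for all $j,j'$. Inputs with at most $\nu$ photons on average, possibly entangled with a reference, are uniformly approximated by their truncations in the Fock basis. The energy-constrained diamond distance between $\M_n$ and $\mathcal E_n$ therefore tends to zero.

Shirokov \cite{Shirokov} proved that, for an oscillator input with a fixed energy bound, the classical capacity is uniformly continuous in this distance on the set of all channels, with no condition on the output energy. Thus $C(\M_n)-C(\mathcal E_n)\to0$.

It remains to bound $C(\mathcal E_n)$, which we do by an information-exclusion argument \cite{Hall}. For a $k$-mode ensemble with label $Z$, the Holevo information of $\mathcal E_n^{\otimes k}$ is at most $h(\mathbf x|\boldsymbol\theta)-h(\mathbf x|\boldsymbol\theta,Z)$. The energy constraint gives $\mathbb E|\mathbf x|^2\le k(\nu+\frac12)$, so the first term is at most $\frac k2\ln[\pi e(1+2\nu)]$. For any $k$-mode state, the joint quadrature entropies at the phases $(\theta_i)$ and $(\theta_i+\pi/2)$ sum to at least $k\ln(\pi e)$ \cite{BBM}. Averaging over the phases shows that the second term is at least $\frac k2\ln(\pi e)$. Hence $C(\mathcal E_n)\le\frac12\ln(1+2\nu)$. Since $R\le C$, Theorem~\ref{thm:limit} follows.\hfill$\square$

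\end{document}
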